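\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\varepsilon}
\def\Lip{{\rm Lip}}
\def\MFIN{{\rm MFIN}}
\def\COFIN{{\rm COFIN}}
\def\dist{{\rm dist}}
\def\reg{{\rm reg}}
\def\ult{\mathcal U}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\R{\mathbb R}

\begin{document}

\title[Maximal Lipschitz operator ideals]{A Hahn--Banach proof of the ultraproduct characterization of maximal Lipschitz operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albarrac\'{\i}n and Turco proved that the maximal Banach Lipschitz operator ideals are exactly the regular and ultrastable ones. We derive this theorem, in its isometric form, from the Hahn--Banach formula for the distance to a subspace. The proof needs neither tensor norms, nor the representation theorem for maximal ideals, nor the local duality of ultraproducts. A second short argument shows that, for every maximal Banach operator ideal $\A$, the linear members of $\Lip_0\circ\A\circ\Lip_0$ belong to $\A$. This removes a differentiability hypothesis from another result of the same authors.
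\end{abstract}
\maketitle

\section*{Introduction}

The Lipschitz $p$-summing operators of Farmer and Johnson \cite{FJ} were followed by nonlinear counterparts of many other operator ideals, and then by an axiomatic theory of Banach Lipschitz operator ideals \cite{ARSY, CCJV1, CCJV2}. Such an ideal is called maximal when its norm can be computed from finite subsets of the domain and finite-dimensional quotients of the target. For linear ideals, work of Pietsch \cite{Pie2}, K\"ursten \cite{Kur} and Heinrich \cite[Theorem~8.1]{Hei} shows that maximality amounts to regularity together with ultrastability. Floret and Hunfeld \cite{FH} carried this over to polynomials and multilinear maps. Adapting their method, Albarrac\'{\i}n and Turco \cite[Theorem~3.6]{AT} obtained the Lipschitz version, which has since been applied to injective hulls \cite{Alb} and to Lipschitz maps of Rademacher type $p$ \cite{RC}.

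The substantial part of the theorem is that maximal ideals are ultrastable. The proof in \cite{AT}, the only one we know of, first represents the ideal by a finitely generated Lipschitz tensor norm. It then moves a finite-dimensional space of functionals from $((E_i)_\ult)'$ to $(E_i')_\ult$ by the local duality of ultraproducts \cite[Theorem~7.3]{Hei}, lifts that space to the duals $E_i'$ by \cite[Proposition~6.1]{Hei}, and follows a tensor through these maps.

Our purpose is to give a proof without these steps. Instead of bringing functionals down from the ultraproduct, we send vectors up to it. For a subspace $N$ of $\ell_\infty^m$, the Hahn--Banach theorem turns a linear estimate valid for \emph{all} contractions $E_i\to N$ into the \emph{existence} of $m$ vectors of $E_i$ satisfying some linear equations and one norm inequality. Neither $m$ nor the equations depend on $i$. Hence the classes of these vectors give the same estimate for all contractions $(E_i)_\ult\to N$.

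The ingredients are classical. Reducing a question on a finite-dimensional space to the duality between $\ell_1^m(E)$ and $\ell_\infty^m(E')$ is the idea of Dean's proof of local reflexivity \cite{Dea}, and the same mechanism lies behind local duality (see \cite[Section~7]{Hei} and \cite{Ste}). The simplification comes from applying it directly to a single functional that norms an element of the ideal. For the converse implication we keep Pietsch's argument \cite[Section~8.8]{Pie}, as adapted in \cite{AT}, and include it in full.

Section~\ref{Sec: Background} collects the definitions. Section~\ref{Sec: Maximal} contains the whole proof of the characterization (Theorem~\ref{thm: main}). Section~\ref{Sec: Linear} is a complement about linear operators of the form $T=h\circ R\circ g$, where $g$ and $h$ are Lipschitz and $R$ lies in a maximal Banach operator ideal $\A$. By \cite[Theorem~4.11]{AT}, $T\in\A$ provided that $\A$ satisfies a Gateaux differentiability condition. Using the linearization idea of Johnson, Maurey and Schechtman \cite{JMS}, we show that the condition can be dropped (Theorem~\ref{thm: factorization}).

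General references are \cite{Pie} for operator ideals and \cite{Hei} for ultraproducts.

\section{Notation and background}\label{Sec: Background}

As in \cite{AT}, Banach spaces are real and metric spaces have a base point $0$. We write $J_E\colon E\to E''$ for the canonical embedding and $\L(E,F)$ for the bounded linear operators. A \emph{contraction} is a linear operator of norm at most one. The set of Lipschitz maps $f\colon X\to Y$ with $f(0)=0$ is $\Lip_0(X,Y)$, and $\Lip(f)$ is the Lipschitz constant. We let $\MFIN(X)$ be the family of finite subsets of $X$ containing $0$, and $\COFIN(E)$ that of closed finite-codimensional subspaces $L$ of $E$, with quotient maps $q_L\colon E\to E/L$.

A \emph{Banach Lipschitz operator ideal} $\I$ assigns to each pointed metric space $X$ and each Banach space $E$ a linear subspace $\I(X,E)$ of $\Lip_0(X,E)$ with a complete norm $\|\cdot\|_\I\geq\Lip(\cdot)$. We put $\|f\|_\I=\infty$ when $f\notin\I$. It is required that $\|Id_\R\|_\I=1$ and that
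$$
\|S\circ f\circ g\|_\I\leq\|S\|\,\|f\|_\I\,\Lip(g)
$$
for $g\in\Lip_0(Y,X)$, $f\in\I(X,E)$ and $S\in\L(E,F)$. If $E$ is finite-dimensional, then $\I(X,E)=\Lip_0(X,E)$ as sets, since each member of the latter is a finite sum of maps that factor through $Id_\R$.

The \emph{maximal hull} $\I^{\max}$ and the \emph{regular hull} $\I^\reg$ consist of the maps $f\in\Lip_0(X,E)$ for which, respectively,
\begin{align*}
\|f\|_{\I^{\max}}&=\sup\{\|q_L\circ f|_Y\|_\I\colon Y\in\MFIN(X),\ L\in\COFIN(E)\},\\
\|f\|_{\I^\reg}&=\|J_E\circ f\|_\I
\end{align*}
is finite. Identifying $E/L$ with its bidual, we have $q_L=q_L''\circ J_E$. Therefore
\begin{equation}\label{eq: chain}
\|f\|_{\I^{\max}}\leq\|f\|_{\I^\reg}\leq\|f\|_\I\qquad(f\in\Lip_0(X,E)).
\end{equation}
The ideal is \emph{maximal} if $\I=\I^{\max}$ and \emph{regular} if $\I=\I^\reg$. Equalities of ideals always include the norms.

Let $\ult$ be an ultrafilter on a set $I$. The ultraproduct $(X_i)_\ult$ of pointed metric spaces is obtained from the families $(x_i)$ with $\sup_i d(x_i,0)<\infty$ by taking $\lim_\ult d(x_i,y_i)$ as distance and identifying families at distance zero. For Banach spaces this is the usual ultraproduct. Maps $f_i\in\Lip_0(X_i,E_i)$ with bounded Lipschitz constants induce the map $(f_i)^\ult\colon(x_i)_\ult\mapsto(f_i(x_i))_\ult$. The ideal $\I$ is \emph{ultrastable} if
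$$
\|(f_i)^\ult\|_\I\leq\lim_\ult\|f_i\|_\I
$$
for every ultrafilter and every family with $\sup_i\|f_i\|_\I<\infty$.

\section{Maximal Lipschitz operator ideals and ultraproducts}\label{Sec: Maximal}

We need one lemma. Let $\ell_1^m(E)$ be $E^m$ with the norm $\|z\|_1=\sum_k\|z_k\|$. An operator $S\colon E\to\ell_\infty^m$ is an $m$-tuple $(S_1,\dots,S_m)$ of functionals, and $\|S\|=\max_k\|S_k\|$. Thus $\L(E,\ell_\infty^m)$ is isometrically the dual of $\ell_1^m(E)$ under the pairing $\langle S,z\rangle=\sum_kS_k(z_k)$. For a subspace $N$ of $\ell_\infty^m$, put
$$
K_N(E)=\Big\{z\in\ell_1^m(E)\colon\sum_{k=1}^m w_kz_k=0\text{ for all }w\in N\Big\}.
$$

\begin{lemma}\label{lemma: distance}
The annihilator of $K_N(E)$ is $\L(E,N)$. Consequently, for every $v\in\ell_1^m(E)$,
$$
\dist(v,K_N(E))=\sup\{\langle S,v\rangle\colon S\in\L(E,N),\ \|S\|\leq1\}.
$$
\end{lemma}

\begin{proof}
The space $\L(E,N)$ is spanned by the operators $S=e'(\cdot)w$ with $e'\in E'$ and $w\in N$. For these, $\langle S,z\rangle=e'(\sum_kw_kz_k)$ vanishes on $K_N(E)$. Conversely, let $S$ annihilate $K_N(E)$ and let $e\in E$. If $b\in\R^m$ is orthogonal to $N$, then $(b_ke)_k\in K_N(E)$, so $\sum_kb_kS_k(e)=0$. Hence $S(e)\in N$. The last assertion is now the Hahn--Banach formula for the distance to a subspace.
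\end{proof}

\begin{theorem}[Albarrac\'{\i}n--Turco]\label{thm: main}
For a Banach Lipschitz operator ideal $\I$, the following are equivalent:
\begin{itemize}
\item[(i)] $\I$ is maximal;
\item[(ii)] $\I$ is regular and ultrastable.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Regularity follows from \eqref{eq: chain}. Let $f_i\in\I(X_i,E_i)$ have bounded norms, write $f=(f_i)^\ult\colon X\to E$ for their ultraproduct, and let $c>\lim_\ult\|f_i\|_\I$. It suffices to prove that
\begin{equation}\label{eq: goal}
\|S\circ f|_Y\|_\I\leq c
\end{equation}
for every $Y\in\MFIN(X)$, every subspace $N$ of some $\ell_\infty^m$ and every contraction $S\colon E\to N$, the norm being that of $\I(Y,N)$. Indeed, given $L\in\COFIN(E)$ and $\ep>0$, a fine enough finite net in the unit ball of $(E/L)'$ defines a contraction $j$ of $E/L$ onto such an $N$, with $\|j^{-1}\|\leq1+\ep$. Taking $S=j\circ q_L$ gives $\|q_L\circ f|_Y\|_\I\leq(1+\ep)c$. Thus $\|f\|_\I=\|f\|_{\I^{\max}}\leq c$.

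Fix $Y$, $N$ and $S$. Choose a representative $(g_i(y))_i$ of each $y\in Y$, with $g_i(0)=0$. Since $Y$ is finite and $\lim_\ult d(g_i(y),g_i(y'))=d(y,y')$, we have $\lim_\ult\Lip(g_i)\leq1$. So the maps $h_i=f_i\circ g_i\colon Y\to E_i$ satisfy $\|h_i\|_\I<c$ for all $i$ in some $I_0\in\ult$, and $f(y)=(h_i(y))_\ult$ for $y\in Y$.

Take a functional $\phi$ on $\I(Y,N)$ with $\|\phi\|\leq1$ and $\phi(S\circ f|_Y)=\|S\circ f|_Y\|_\I$. As $\I(Y,N)$ is a linear subspace of $(\R^m)^Y$, there are scalars $a_{k,y}$ such that $\phi(u)=\sum_{k,y}a_{k,y}u(y)_k$. For any Banach space $F$ and $h\in\Lip_0(Y,F)$, set
$$
\Phi(h)=\Big(\sum_{y\in Y}a_{k,y}h(y)\Big)_{k=1}^m\in\ell_1^m(F).
$$
Then $\langle R,\Phi(h)\rangle=\phi(R\circ h)$ for all $R\in\L(F,N)$. In particular, $\langle R,\Phi(h_i)\rangle\leq\|h_i\|_\I$ for every contraction $R\colon E_i\to N$. By Lemma~\ref{lemma: distance}, for each $i\in I_0$ there is
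$$
z^i\in K_N(E_i)\quad\text{with}\quad\|\Phi(h_i)-z^i\|_1<c.
$$
Put $z^i=0$ for $i\notin I_0$. The family $(z^i)$ is bounded because $(\Phi(h_i))$ is, so we may define $z\in\ell_1^m(E)$ by $z_k=(z_k^i)_\ult$. The equations $\sum_kw_kz_k^i=0$ pass to the ultraproduct. Hence $z\in K_N(E)$, and $\langle S,z\rangle=0$ by the lemma. We conclude that
$$
\|S\circ f|_Y\|_\I=\langle S,\Phi(f|_Y)-z\rangle\leq\|\Phi(f|_Y)-z\|_1=\lim_\ult\|\Phi(h_i)-z^i\|_1\leq c,
$$
which is \eqref{eq: goal}.

\smallskip
(ii)$\Rightarrow$(i). Let $f\in\I^{\max}(X,E)$. For $i=(Y_i,L_i)$ in $I=\MFIN(X)\times\COFIN(E)$, put $f_i=q_{L_i}\circ f|_{Y_i}$. The sets $\{i\colon x\in Y_i,\ L_i\subset\ker e'\}$, where $x\in X$ and $e'\in E'$, have the finite intersection property. Let $\ult$ be an ultrafilter containing them.

For $x\in X$, let $x_i=x$ if $x\in Y_i$, and $x_i=0$ otherwise. For $e'\in E'$, let $e_i'$ be the functional induced by $e'$ on $E/L_i$ if $L_i\subset\ker e'$, and $e_i'=0$ otherwise. In both definitions the first case occurs on a set in $\ult$. Therefore
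$$
g(x)=(x_i)_\ult\qquad\text{and}\qquad Q((u_i)_\ult)(e')=\lim_\ult e_i'(u_i)
$$
define an isometry $g\in\Lip_0(X,(Y_i)_\ult)$ and a contraction $Q\colon(E/L_i)_\ult\to E''$. For the same reason $\lim_\ult e_i'(f_i(x_i))=e'(f(x))$, that is, $Q\circ(f_i)^\ult\circ g=J_E\circ f$. Ultrastability gives
\begin{equation}\label{eq: reg}
\|f\|_{\I^\reg}\leq\|(f_i)^\ult\|_\I\leq\lim_\ult\|f_i\|_\I\leq\|f\|_{\I^{\max}}.
\end{equation}
Together with \eqref{eq: chain} and regularity, this yields $\I^{\max}=\I^\reg=\I$.
\end{proof}

\begin{remark}\label{remark: hull}
Regularity played no part in \eqref{eq: reg}. So we also recover \cite[Remark~3.7]{AT}: every ultrastable $\I$ satisfies $\I^{\max}=\I^\reg$.
\end{remark}

\section{About the linear operators in $\Lip_0\circ\A\circ\Lip_0$}\label{Sec: Linear}

Let $\A$ be a Banach ideal of linear operators. The Lipschitz ideal $\Lip_0\circ\A\circ\Lip_0$ is formed by the maps $h\circ R\circ g$ with $g,h\in\Lip_0$ and $R\in\A$. Its norm is the infimum of $\Lip(h)\|R\|_\A\Lip(g)$ over such factorizations. The ideal $\A$ is maximal if $\|T\|_\A=\sup\|q_L\circ T|_M\|_\A$ for all $T\in\L(E,F)$, where $M$ runs over the finite-dimensional subspaces of $E$ and $L$ over $\COFIN(F)$.

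In \cite[Theorem~4.11]{AT}, the next result is obtained under the assumption that every map $R\circ g$, with $R\in\A$ and $g$ Lipschitz on a finite-dimensional space, is Gateaux differentiable somewhere. In the spirit of \cite{JMS}, we avoid this assumption by smoothing the factors and averaging the derivative over a cube.

\begin{theorem}\label{thm: factorization}
Let $\A$ be a maximal Banach operator ideal. Suppose that $T\in\L(E,F)$ equals $h\circ R\circ g$, where $g\in\Lip_0(E,G_1)$, $R\in\A(G_1,G_2)$ and $h\in\Lip_0(G_2,F)$. Then $T\in\A(E,F)$ and $\|T\|_\A\leq\Lip(h)\|R\|_\A\Lip(g)$.
\end{theorem}

\begin{proof}
By rescaling, it is enough to show that $\|T\|_\A\leq1$ when $\Lip(g)$, $\|R\|_\A$ and $\Lip(h)$ are at most one. By maximality we may assume that $F$ is finite-dimensional and that $E$ is $\R^n$ with some norm. Let $C=[0,1]^n$ and $\ep>0$.

First, there are a finite-dimensional subspace $G\subset G_1$ and a smooth map $p\colon E\to G$ such that
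$$
\|p(x)-g(x)\|\leq\ep\quad\text{and}\quad\|Dp(x)\|\leq1+\ep\qquad(x\in C).
$$
To see this, let $\rho$ be a smooth probability density supported in the ball of radius $\ep/2$. Then $\rho*g$ is smooth, $1$-Lipschitz and within $\ep/2$ of $g$. Take a Borel map $s\colon E\to G_1$ with finitely many values which is within $\eta$ of $g$ on the compact set $C-\operatorname{supp}\rho$. Let $G$ be the span of its values and $p=\rho*s$. On $C$ we have $\|p-\rho*g\|\leq\eta$ and $\|Dp-D(\rho*g)\|\leq\eta\int\|D\rho\|$, so any small $\eta$ will do.

Next, there is a finite-dimensional space $Z$ with $R(G)\subset Z\subset G_2$ such that
$$
\|B\circ R|_G\|_\A\leq1+\ep\quad\text{for every contraction }B\colon Z\to F.
$$
Otherwise, choose for each such $Z$ a contraction $B_Z$ violating the inequality. Along an ultrafilter refining the order filter of these subspaces, the $B_Z$ converge pointwise to a contraction $B\colon G_2\to F$. Since $\A(G,F)$ is finite-dimensional, $\|B\circ R|_G\|_\A\geq1+\ep$, which contradicts $\|R\|_\A\leq1$.

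Finally, convolution on $Z$ gives a smooth $1$-Lipschitz map $\widetilde h\colon Z\to F$ within $\ep$ of $h|_Z$. Put $u=\widetilde h\circ R|_G\circ p$. For $x\in C$ we have $\|u(x)-T(x)\|\leq2\ep$ and, by the chain rule, $\|Du(x)\|_\A\leq(1+\ep)^2$. Hence $T_\ep=\int_CDu(x)\,dx$ satisfies $\|T_\ep\|_\A\leq(1+\ep)^2$. If $e_j$ is the $j$-th coordinate vector, integrating first in the $j$-th variable gives
$$
\|T_\ep(e_j)-T(e_j)\|=\Big\|\int_C\partial_j(u-T)(x)\,dx\Big\|\leq4\ep.
$$
So $T_\ep\to T$ in the finite-dimensional space $\A(E,F)$ as $\ep\to0$, and $\|T\|_\A\leq1$.
\end{proof}

The differentiability assumption can now be removed from \cite[Corollary~4.10]{AT} as well. Here, and only here, we use the linear theorem that every maximal Banach operator ideal is regular and ultrastable \cite[Theorem~8.1]{Hei}. Both notions are defined as in Section~\ref{Sec: Background}, with linear maps between Banach spaces.

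\begin{corollary}
Let $\A$ be a maximal Banach operator ideal and $\J=\Lip_0\circ\A\circ\Lip_0$. Then $\J\cap\L=\J^{\max}\cap\L=\A$ isometrically.
\end{corollary}

\begin{proof}
Given a bounded family $(f_i)$ in $\J$ and $\ep>0$, write $f_i=h_i\circ R_i\circ g_i$ with $\Lip(g_i),\Lip(h_i)\leq1$ and $\|R_i\|_\A\leq\|f_i\|_\J+\ep$. Then $(f_i)^\ult=(h_i)^\ult\circ(R_i)^\ult\circ(g_i)^\ult$, so $\J$ inherits ultrastability from $\A$. For $T\in\L(E,F)$, the regularity of $\A$, Theorem~\ref{thm: factorization} and Remark~\ref{remark: hull} give
\[
\|T\|_\A=\|J_F\circ T\|_\A\leq\|J_F\circ T\|_\J=\|T\|_{\J^{\max}}\leq\|T\|_\J\leq\|T\|_\A.\qedhere
\]
\end{proof}

\end{document}
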